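# A short proof of the numerical torsion Jacquet–Langlands correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari and Venkatesh proved an identity between the torsion homology, volumes and regulators of the two sides of a Jacquet–Langlands pair of arithmetic 3-orbifolds. We reprove it, at every level, using the spectra of closed orbifolds only. The proof needs no Eisenstein series, scattering matrices or regularized traces.

## 1. Introduction

### 1.1. The theorems

The purpose of this paper is to give a short proof of the main theorem of [CV], which compares torsion homology for two inner forms of $\mathrm{PGL}_2$. We begin with its most concrete consequence.

Let $F$ be an imaginary quadratic field, $\mathfrak n$ an ideal, and $\mathfrak p,\mathfrak q$ distinct primes not dividing $\mathfrak n$. Write $Y_0(\mathfrak m)$ for the non-compact orbifold of level $\Gamma_0(\mathfrak m)$ attached to $\mathrm{PGL}_2$. Write $Y_0'(\mathfrak n)$ for its compact analogue attached to the quaternion algebra ramified at $\mathfrak p$ and $\mathfrak q$.

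Fix a prime $\ell>3$. The *essential homology* $H_1^E$ is the kernel of the map from $H_1(\,\cdot\,,\mathbf Z_\ell)$ to the homology $H_{1,\rm cong}$ of the congruence completion. When $H_1$ is finite, $H_1^{E*}$ is the quotient of $H_1$ by the annihilator of $H_1^E$ under the linking form. At level $\mathfrak{npq}$, its *new* quotient is the cokernel of the transfer maps from levels $\mathfrak{np}$ and $\mathfrak{nq}$.

**Theorem A** (proved in §6). *If $H_1(Y_0(\mathfrak{npq}),\mathbf C)=0$, then for every $\ell>3$ the order of $H_1^{E*}(Y_0'(\mathfrak n),\mathbf Z_\ell)$ divides the order of $H_1^{E*}(Y_0(\mathfrak{npq}),\mathbf Z_\ell)^{\rm new}$.*

Behind this is an identity that needs no vanishing hypothesis. It concerns the Reidemeister torsion
$$\mathrm{RT}=\frac{\mathrm{vol}\cdot\mathrm{reg}}{|H_{1,\rm tors}|}$$
and an explicit factor $\kappa$ made from the orders of the isotropy groups. The superscript "new" denotes an alternating product over levels. Definitions are in §2.

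**Theorem JL** (proved in §§3–5 and §7). *Let $F$ be a number field with exactly one complex place. Let $Y,Y'$ be a Jacquet–Langlands pair over $F$, with arbitrary level structure away from $\Sigma$. Then*
$$(\kappa\cdot\mathrm{RT})^{\rm new}(Y)=(\kappa\cdot\mathrm{RT})^{\rm new}(Y').$$
*Moreover $\kappa^{\rm new}(Y)/\kappa^{\rm new}(Y')$ is a rational number supported at orbifold primes. Hence $\mathrm{RT}^{\rm new}(Y)=\mathrm{RT}^{\rm new}(Y')$ up to orbifold primes.*

The last sentence is [CV, Theorem 7.4.1] and, for general level, [CV, Corollary 6.8.2]. The results of [CV] on $K_2$ and level raising need further arithmetic arguments and are not treated here.

### 1.2. Earlier work and the method

For two compact orbifolds, the theorem follows quickly from the classical Jacquet–Langlands correspondence and the Cheeger–Müller theorem. The difficulty is the split case, which occupies Chapter 6 of [CV]. There one defines a regularized analytic torsion, computes scattering matrices, and locates the small eigenvalues of truncated manifolds to exponential accuracy by means of Eisenstein series. The later Cheeger–Müller theorems for cusps [Pf, ARS, MR] and the asymptotic version in [Ra] impose conditions that exclude trivial coefficients on a torus cusp. We use none of these results.

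We keep from [CV] the idea of cutting off two orbifolds with isometric cusps at a large distance $L$. We then double them and compare the two closed orbifolds with each other directly. Their wave traces agree exactly up to time $L/4$, which controls the heat traces up to time $L^{9/5}$. For later times it is enough to know the *reciprocal* frequencies to within $O(\sqrt L)$, and min–max gives this.

The ingredients have precedents.

- Doubling across a long neck is used in [ARS, MR].
- Finite propagation speed and a splitting of the time integral are standard in adiabatic limits. See [PZZ], where small eigenvalues are treated by scattering theory.
- Lemma 4.3 uses Dodziuk's form of min–max [Do] and a patching argument in the style of McGowan [Mc].
- Section 3 is the geometric side of the comparison in [JL, §16], written with Kottwitz's Euler–Poincaré functions [Ko].
- Section 6 follows [CV, §§4.1, 7.5–7.7], including the use of an auxiliary prime. The simplification is in the proof of Theorem JL.

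### 1.3. An example

Take $F=\mathbf Q(\sqrt{-2})$, $\mathfrak{pq}=(3)$, and $\mathfrak n$ of norm $41$. In the tables of [CV, Chapter 9], the odd part of $|H_1|$ is $5$ at levels $\mathfrak n,\mathfrak{np},\mathfrak{nq}$, and $95$ at level $\mathfrak{npq}$. The volumes contribute only a power of $2$. Theorem JL therefore gives $95\cdot5^4/(5^2\cdot5^2)=95$ for the prime-to-6 part on $Y_0'(\mathfrak n)$, as in the tables.

### 1.4. A guide to the paper

Section 2 fixes notation and lists what we quote. Section 3 turns a Jacquet–Langlands pair into two orbifolds with the same cusps and the same traces. Sections 4 and 5 show that any two such orbifolds have the same $\kappa\cdot\mathrm{RT}$. Section 6 deduces Theorem A. Section 7 is needed only for the word "rational" in Theorem JL.

## 2. Notation

### 2.1. Jacquet–Langlands pairs

Let $\Sigma$ be a finite set of finite places of $F$, and $q_v$ the norm of $v$. Let $D,D'$ be quaternion algebras ramified at all real places and at distinct sets $S,S'\subset\Sigma$ of finite places. Note that $|S|\equiv|S'|\pmod 2$. Put $G=D^\times/F^\times$, as an algebraic group. Identify $D$ with $D'$ outside $\Sigma$, and fix a compact open subgroup $K^\Sigma\subset G(\mathbf A_f^\Sigma)$.

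For $S\subset R\subset\Sigma$ put
$$Y(R)=G(F)\backslash\big(\mathbf H^3\times G(\mathbf A_f)/K^\Sigma\textstyle\prod_{v\in\Sigma}K_v\big).$$
Here $K_v$ is the image of the units of the maximal order for $v\in S$, the Iwahori subgroup for $v\in R\setminus S$, and $\mathrm{PGL}_2(\mathcal O_v)$ otherwise. For an invariant $\Phi$ put
$$\Phi^{\rm new}(Y)=\prod_{S\subset R\subset\Sigma}\Phi(Y(R))^{e_R},\qquad e_R=(-2)^{|\Sigma\setminus R|}.$$
Define $Y'(R)$ and $\Phi^{\rm new}(Y')$ in the same way from $D'$. An *orbifold prime* is a prime dividing the order of an isotropy group of one of these orbifolds.

### 2.2. Torsion and regulators

Let $M$ be an oriented hyperbolic 3-orbifold of finite volume, possibly disconnected. Its underlying space $|M|$ is a manifold. Write $M=M_0\cup([0,\infty)\times N)$, where $M_0$ is compact, $N$ is a flat 2-orbifold, and the cusps have metric $dr^2+e^{-2r}g_N$.

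Let $W=H^1(N,\mathbf R)$ be the space of harmonic 1-forms on $N$, with its conformally invariant $L^2$ norm. The image $V$ of $H^1(M,\mathbf R)\to W$ has dimension $\frac12\dim W$, by Poincaré duality. Let $\Lambda_!$ and $\Lambda_\partial\subset V$ be the kernel and image of $H^1(M,\mathbf Z)\to W$. Classes in $\Lambda_!\otimes\mathbf R$ are represented by cuspidal harmonic forms and carry their $L^2$ norm. Put
$$\mathrm{reg}(M)=\frac1{\mathrm{covol}(\Lambda_!)^{2}\,\mathrm{covol}(\Lambda_\partial)},\qquad \mathrm{RT}(M)=\frac{\mathrm{vol}(M)\,\mathrm{reg}(M)}{|H_1(|M|,\mathbf Z)_{\rm tors}|},$$
where $\mathrm{vol}$ is the *product* of the volumes of the components.

This is the definition of [CV, §6.3]. There $\mathrm{reg}(H_1)^{-1}=\mathrm{covol}(\Lambda_!)\,\mathrm{covol}(\Lambda_\partial)$, and $\mathrm{reg}(H_{2!})=\mathrm{covol}(\Lambda_!)$ by duality. Using orbifold homology in place of that of $|M|$ changes $\mathrm{RT}$ by a rational number supported at orbifold primes.

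For a compact orbifold, triangulated compatibly with its singular set, put
$$\kappa=\prod_{\text{cells }e}|G_e|^{(-1)^{\dim e}/2},$$
where $G_e$ is the isotropy group along $e$. Put $\kappa(M)=\kappa(M_0)$.

### 2.3. Results quoted

Besides reduction theory, strong approximation and Hodge theory, we use the following.

**(Q1) The Cheeger–Müller theorem** [Ch, Mü], in the equivariant form of [LR] and [Lü, Theorem 4.5]. Let $X$ be the quotient of a closed oriented Riemannian 3-manifold by a finite group of orientation-preserving isometries. Then
$$\tau(X):=\frac{\det'\Delta_0}{\det(\Delta_1|_{\rm coexact})^{1/2}}=\frac{\kappa(X)\,\mathrm{vol}(X)}{|H_1(|X|,\mathbf Z)_{\rm tors}|\ \mathrm{covol}(H^1(X,\mathbf Z))^2}.$$
Indeed, the cited theorem equates $\tau(X)$ with the torsion of the invariant cochains upstairs. These are the cochains of $|X|$, with the cell $e$ given squared norm $1/|G_e|$, which accounts for $\kappa$.

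**(Q2) Volumes** [Bo]. The total volume of $Y(R)$ is $c\prod_{v\in S}(q_v-1)\prod_{v\in R\setminus S}(q_v+1)$, where $c$ depends only on $F$ and $K^\Sigma$.

**(Q3) Finite propagation speed** [CGT]. Let $f$ be even, with $\hat f$ smooth and supported in $[-\delta,\delta]$. On a complete orbifold, $f(\sqrt{\Delta_j})$ has a smooth kernel supported within distance $\delta$ of the diagonal. Its trace $k_f(x)$ at $(x,x)$ depends only on the ball of radius $\delta$ about $x$.

**(Q4) A heat kernel bound** [LY, HSU]. On a closed 3-manifold, for $j=0,1$ and $t\le1$, the heat kernel on $j$-forms at $(x,x)$ is at most $Ct^{-3/2}/\mathrm{vol}\,B(x,1)$. The constant depends only on a lower bound for the Ricci curvature.

**(Q5) The congruence subgroup property** [Se1], for Theorem A only. For $F$ imaginary quadratic, every finite index subgroup of $\mathrm{SL}_2(\mathcal O_F[1/\mathfrak p])$ is a congruence subgroup.

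## 3. Comparing traces

Call two orbifolds $M_+,M_-$ as in §2.2 *matched* if they have the same cusps $[0,\infty)\times N$ and, for $j=0,1$ and every $f$ as in (Q3),
$$\int_{M_+,\ r\le T}k_f=\int_{M_-,\ r\le T}k_f\qquad\text{for all large }T.\tag{3.1}$$
In this section we build a matched pair from $Y$ and $Y'$.

### 3.1. A signed orbifold

For $v\in\Sigma$, take the Bruhat–Tits building of $G(F_v)$. It is a tree if $v\notin S$ and a point if $v\in S$. Form two copies ("sheets"), and let $g$ exchange them when its reduced norm has odd valuation. Let $\mathscr C_v$ be the set of cells, with sign $+$ on vertices and $-$ on edges.

For $v\notin S$ there are two orbits of vertices, with stabilizer $\mathrm{PGL}_2(\mathcal O_v)$, and one orbit of edges, with Iwahori stabilizer. For $v\in S$ we have $\mathscr C_v=G(F_v)/K_v$. Put
$$\mathscr X=\mathscr X^\Sigma\times\prod_{v\in\Sigma}\mathscr C_v,\qquad \mathscr X^\Sigma=\mathbf H^3\times G(\mathbf A_f^\Sigma)/K^\Sigma,$$
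and let $\epsilon$ be the product of the signs. Counted with sign, $G(F)\backslash\mathscr X$ consists of $(-1)^{|\Sigma\setminus S|}e_R$ copies of each $Y(R)$.

Let $M_+$ be the union of the positive part for $D$ and the negative part for $D'$. Let $M_-$ be the union of the other two parts. Since $|S|\equiv|S'|\pmod2$, any invariant $\Phi$ that is multiplicative on disjoint unions satisfies
$$\Phi(M_+)/\Phi(M_-)=\big(\Phi^{\rm new}(Y)/\Phi^{\rm new}(Y')\big)^{\pm1}.\tag{3.2}$$

**Proposition 3.1.** *The orbifolds $M_+$ and $M_-$ are matched.*

The proof uses an involution. Given an end of the tree at $v$, pair each vertex with the edge that leaves it towards that end, on the same sheet. This involution $\iota_v$ of $\mathscr C_v$ reverses signs and commutes with the stabilizer of the end.

### 3.2. The cusps

Cusps occur only if one algebra is split, say $D$. Then $F$ is imaginary quadratic and $|\Sigma|\ge2$. Let $B$ be the upper triangular subgroup, and define each $\iota_v$ using the end $\infty$.

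A point $x\in\mathscr X$ determines a point of $\mathbf H^3$ and a point of the tree at every finite place. Outside $\Sigma$, translate a chosen point fixed by $K^\Sigma$. Inside $\Sigma$, replace an edge by the vertex paired with it. At each place let $b_v(x)$ be the Busemann function of $\infty$, vanishing at the standard base point and scaled so that $\left(\begin{smallmatrix}a&*\\0&1\end{smallmatrix}\right)$ adds $\frac12\log|a|_v$.

By the product formula, $\mathrm{ht}_\infty=\sum_v b_v$ is $B(F)$-invariant. It is also invariant under each $\iota_v$. Define $\mathrm{ht}_\xi$ for $\xi\in\mathbf P^1(F)$ by $\mathrm{ht}_{g\infty}(gx)=\mathrm{ht}_\infty(x)$.

By reduction theory, for large $T_0$ the sets $\{\mathrm{ht}_\xi>T_0\}$ are disjoint, and the cusps are $B(F)\backslash\{\mathrm{ht}_\infty>T_0\}$. Any one $\iota_v$ is an isometry from the positive cusps onto the negative cusps. So $M_+$ and $M_-$ have the same cusps, with $r=\mathrm{ht}_\infty-T_0$.

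### 3.3. Proof of Proposition 3.1

Let $k$ be the kernel of $f(\sqrt{\Delta_j})$ on $\mathbf H^3$. For $\gamma\in G(F)$ and $x=(z,x_f)\in\mathscr X$, put
$$\phi_\gamma(x)=\epsilon(x)\,\mathbf 1_{\gamma x_f=x_f}\,\mathrm{tr}\big(k(z,\gamma z)\gamma\big).$$
We must show that the integral of $\sum_\gamma\phi_\gamma$ over the part of $G(F)\backslash\mathscr X$ where all heights are at most $T$ is the same for $D$ and $D'$. The domain is compact and the sum is locally finite, so we may regroup and unfold.

Take $T>T_0+\delta$. If $\phi_\gamma(x)\ne0$ and $\mathrm{ht}_\xi(x)>T$, then $\mathrm{ht}_\xi(\gamma x)>T_0$, so $\gamma\xi=\xi$. Thus the term $\gamma$ is truncated only at the points of $\mathbf P^1(F)$ that it fixes.

*The identity.* This term is a constant times the signed total volume, since the cusps cancel. By (Q2) that volume is $(-1)^{|\Sigma\setminus S|}c\prod_{v\in\Sigma}(q_v-1)$, which is the same for $D$ and $D'$.

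*Elliptic elements.* Let $E\subset D$ be a quadratic field and $\mathbf T=E^\times/F^\times$. The copies of $E$ in $D$ are conjugate, and $\mathbf T$ has index two in its normalizer. So the elements that generate a copy of $E$ contribute
$$\frac12\sum_{1\ne\gamma\in\mathbf T}\ \int_{\mathbf T\backslash\mathscr X}\phi_\gamma .$$
If $E$ splits at some $v\in\Sigma$, then $\mathbf T$ fixes an end of the tree at $v$. The corresponding involution negates $\phi_\gamma$, so the integral vanishes.

Otherwise $E$ embeds in both algebras. By Skolem–Noether, the two spaces $\mathscr X^\Sigma$ are isomorphic as $\mathbf T$-spaces. It remains to compare the signed numbers of cells of $\mathscr C_v$ fixed by $\gamma$. This number is $0$ if the norm of $\gamma$ has odd valuation. If the valuation is even, the fixed set on each sheet is a nonempty finite tree or a point, so the number is $2$. Neither answer depends on whether $v\in S$.

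The two remaining types occur only for split $D$, and we show that they contribute zero.

*Unipotent elements.* They contribute the integral of $\mathbf 1_{\mathrm{ht}_\infty\le T}\sum\phi_\gamma$ over $B(F)\backslash\mathscr X$, the sum being over unipotent $\gamma\ne1$ in $B(F)$. The integrand is odd under $\iota_v$.

*Split elements.* Let $A$ be the diagonal torus. Each $\gamma\ne1$ in $A(F)$ contributes half the integral of $\phi_\gamma\mathbf 1_{\mathrm{ht}_0\le T}\mathbf 1_{\mathrm{ht}_\infty\le T}$ over $A(F)\backslash\mathscr X$. Dilating $\mathbf H^3$ by $e^t$ preserves $\phi_\gamma$ and shifts the two heights by $\mp t$. Integrating first over $t$ gives
$$\int_{A(F)\mathbf R_{>0}\backslash\mathscr X}\phi_\gamma\cdot(2T-\mathrm{ht}_0-\mathrm{ht}_\infty),$$
where the integrand has compact support.

The weight is a sum of functions of one place each, all invariant under $A(F)\mathbf R_{>0}$. Choose distinct $v,v'\in\Sigma$. Multiplied by $\phi_\gamma$, the summand at $v$ is odd under $\iota_{v'}$, and the rest of the weight is odd under $\iota_v$. So the integral vanishes. ∎

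## 4. Small eigenvalues

Let $M$ be as in §2.2. Fix a smooth positive even function $\varphi$ with $\varphi(s)=e^{|s|}$ for $|s|\ge1$. Let $X_L$ be the closed orbifold made of $M_0$ and its mirror image, joined by the neck $[0,2L]\times N$ with metric
$$dr^2+w(r)^2g_N,\qquad w(r)=e^{-L}\varphi(r-L).$$
It is symmetric about $r=L$ and agrees with $M$ for $r\le L-1$. A closed component of $M$ simply appears twice. Doubling a finite manifold cover of $M$ shows that (Q1) applies to $X_L$.

In this section we estimate the spectrum of $X_L$ as $L\to\infty$. Constants $c,C>0$ are independent of $L$.

**Lemma 4.1.** *For $j=0,1$ and $t\le1$ we have $\mathrm{Tr}\,e^{-t\Delta_j}\le CLt^{-3/2}$ on $X_L$.*

*Proof.* Passing to the manifold cover only increases the trace. The curvature is bounded uniformly in $L$. Unit balls have volume at least $cw^2$ in the neck, where the volume element is $w^2\,dr\,d\mathrm{vol}_N$, and at least $c$ elsewhere. Now integrate (Q4). ∎

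### 4.1. Functions

Let $a_1,\dots,a_n$ be the areas of the components of $N$. Put $a=\sum a_i$ and $\varrho=\int_0^Lw^{-2}dr\asymp e^{2L}$.

**Lemma 4.2.** *Suppose that $M$ is connected and has cusps. The eigenvalues of $\Delta_0$ on $X_L$ are $0$, one eigenvalue $\lambda_L\sim a/(\varrho\,\mathrm{vol}(M))$, and others that are at least $c$.*

*Proof.* By symmetry, the spectrum is the union of the Neumann and Dirichlet spectra of the half $r\le L$. Let $u$ be a function on this half and $m$ its mean on $M_0$. The Poincaré and trace inequalities bound $u-m$ by $C\|du\|$ in $L^2(M_0)$ and in $L^2(\{0\}\times N)$.

Integration by parts gives $\int_0^L(u-u|_{r=0})^2e^{-2r}dr\le\int_0^L(\partial_ru)^2e^{-2r}dr$. Since $w\asymp e^{-r}$ on $[0,L]$, we get
$$\|u-m\|\le C\|du\|.\tag{4.1}$$
So the second Neumann eigenvalue is at least $c$, and hence so is the second Dirichlet eigenvalue.

Let $u_i$ be the mean of $u$ on the $i$-th component of $\{L\}\times N$. Cauchy–Schwarz in $r$ and the trace inequality give
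$$\sum_ia_i(u_i-m)^2\le(1+o(1))\,\varrho\,\|du\|^2,\tag{4.2}$$
uniformly in $u$. Equality holds, without the $o(1)$, when $u$ is constant on $M_0$ and is an affine function of $\int_0^rw^{-2}$ on each cusp.

For Dirichlet conditions all $u_i$ vanish. Then (4.1) and (4.2) give $\|u\|^2\le(1+o(1))\,\mathrm{vol}(M)\,\varrho\,\|du\|^2/a$. The function equal to $1$ on $M_0$ and to $1-\varrho^{-1}\int_0^rw^{-2}$ on the cusps attains this bound asymptotically. ∎

### 4.2. One-forms

Let $\mu_1^2\le\mu_2^2\le\cdots$ be the eigenvalues on coexact 1-forms of $X_L$. Put
$$s_k=\frac{2L}{\pi\lceil k/\dim W\rceil},$$
with $s_k=0$ if $W=0$. These numbers depend only on $L$ and the cusps.

**Lemma 4.3.** *For all $k$ we have $s_k\le\mu_k^{-1}\le s_k+C\sqrt L$.*

*Proof.* Let $\mathcal H$ be the space of finite-energy paths $h:[0,2L]\to W$ with both endpoints in $V$. The form $\|h'\|^2$ on $\mathcal H$ has kernel $V$. Its other eigenfunctions are cosines with values in $V$ and sines with values in $V^\perp$, so its nonzero eigenvalues are the $s_k^{-2}$.

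Extend each $\eta\in V$, linearly in $\eta$, to a closed form $\hat\eta$ on $M$ that equals $\eta$ on the cusps. For $h\in\mathcal H$, let $\omega_h$ be $h(r)$ on the neck, and the extensions of $h(0)$ and $h(2L)$ on the two copies of $M_0$. Then $\|d\omega_h\|=\|h'\|$.

Let $Z$ be the space of closed 1-forms. By min–max, $\mu_k^{-1}$ is the maximum, over $k$-dimensional spaces of forms modulo $Z$, of the minimum of $\mathrm{dist}(\omega,Z)/\|d\omega\|$. The $W$-component of a closed form on the neck is a constant in $V$. Hence $\mathrm{dist}(\omega_h,Z)\ge\mathrm{dist}(h,V)$, which gives the lower bound.

For the upper bound we construct a linear map $\omega\mapsto\tilde h\in\mathcal H$ such that, with $\varepsilon=\|d\omega\|$,
$$\|\tilde h'\|\le(1+CL^{-1/2})\,\varepsilon,\qquad\mathrm{dist}(\omega-\omega_{\tilde h},Z)\le C\sqrt L\,\varepsilon.\tag{4.3}$$

*On the neck.* Hodge decomposition on each cross-section gives
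$$\omega=h+dg+e,\qquad e=u\,dr+\beta,$$
where $h(r)\in W$, $\beta(r)$ is coexact on $N$, and $u(r)$ has mean zero on each component of $N$. (The means of the $dr$-coefficient are absorbed into $g$.) With $|\cdot|$ the $L^2$ norm for $g_N$, orthogonality gives
$$\varepsilon^2\ge\int_0^{2L}\big(|h'|^2+|d_Nu|^2+w^{-2}|d_N\beta|^2\big)dr,\qquad\|e\|^2=\int_0^{2L}\big(w^2|u|^2+|\beta|^2\big)dr.$$
Since $w$ is bounded and $N$ is fixed, $\|h'\|\le\varepsilon$ and $\|e\|\le C\varepsilon$.

*On the ends.* On the fixed compact orbifold $\{r\le1\}$, project onto closed forms to write $\omega=\zeta+e_0$ with $d\zeta=0$ and $\|e_0\|\le C\varepsilon$. On the collar $0\le r\le1$ we have $\zeta=\eta_0+dg_0$ with $\eta_0\in V$. There
$$(h-\eta_0)+d(g-g_0)=e_0-e.$$
The two terms on the left are orthogonal, so each has norm at most $C\varepsilon$. Hence $|h(0)-\eta_0|\le C\varepsilon$. After changing $g_0$ by a locally constant function, also $\|g-g_0\|\le C\varepsilon$ on the collar. The other end gives $\eta_1\in V$ in the same way.

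*Patching.* Subtract an affine path from $h$ to obtain $\tilde h$ with endpoints $\eta_0,\eta_1$. That path has norm at most $C\sqrt L\,\varepsilon$, and its derivative has norm at most $CL^{-1/2}\varepsilon$.

Let $\chi$ be a fixed cutoff rising from $0$ to $1$ inside the collar. Define a closed form to be $\zeta-\hat\eta_0$ on $M_0$, $d(\chi g+(1-\chi)g_0)$ on the collar, $dg$ on the middle of the neck, and similarly at the other end. By the bounds above, it differs from $\omega-\omega_{\tilde h}$ by at most $C\sqrt L\,\varepsilon$. This proves (4.3).

Now choose $\omega\ne0$ in the span of the first $k$ coexact eigenforms, with $\tilde h$ orthogonal to the first $k-1$ nonconstant eigenfunctions in $\mathcal H$. Let $\eta\in V$ be the constant nearest to $\tilde h$. Then $\|\tilde h-\eta\|\le s_k\|\tilde h'\|$, and the endpoint values of $\tilde h-\eta$ are at most $\sqrt{2L}\,\|\tilde h'\|$. Since $\omega_\eta$ is closed and $s_k\le L$,
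$$\mu_k^{-1}\varepsilon\le\mathrm{dist}(\omega,Z)\le\|\omega_{\tilde h-\eta}\|+C\sqrt L\,\varepsilon\le(s_k+C\sqrt L)\,\varepsilon.\qquad∎$$

## 5. Analytic torsion and regulators

The aim of this section is the following theorem. With Proposition 3.1 and (3.2), it gives the identity in Theorem JL.

**Theorem 5.1.** *If $M_+$ and $M_-$ are matched, then $\kappa(M_+)\mathrm{RT}(M_+)=\kappa(M_-)\mathrm{RT}(M_-)$ and $b_1(M_+)=b_1(M_-)$.*

Let $\tau^\flat(X_L)$ be $\tau(X_L)$ divided by the eigenvalues $\lambda_L$ of Lemma 4.2, one for each non-compact component of $M$. We evaluate it first topologically and then spectrally.

### 5.1. The topological side

**Lemma 5.2.** *As $L\to\infty$,*
$$\tau^\flat(X_L)\sim\big(\kappa(M)\mathrm{RT}(M)\big)^2\cdot\kappa(N)^{-1}(2L)^{-\dim V}\prod_{i=1}^n\frac{2\varrho}{a_i}.$$
*Also $b_1(X_L)-b_0(X_L)=2b_1(M)-2b_0(M)+n-\dim V$.*

*Proof.* We may assume that $M$ is connected. If it is closed, this is (Q1), so assume that it has cusps.

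Clearly $\kappa(X_L)=\kappa(M)^2/\kappa(N)$ and $\mathrm{vol}(X_L)\to2\,\mathrm{vol}(M)$. Folding $X_L$ onto one half gives $H_1(|X_L|)=H_1(|M_0|)\oplus H_1(|M_0|,|N|)$. The second summand is $H^2(|M_0|)$ by duality, so
$$|H_1(|X_L|)_{\rm tors}|=|H_1(|M|)_{\rm tors}|^2.$$

By Mayer–Vietoris, $H^1(X_L,\mathbf Z)$ has a filtration with successive quotients $\mathbf Z^n/\mathbf Z$, $\Lambda_!\oplus\Lambda_!$ and $\Lambda_\partial$. This gives the Betti numbers. The covolume is the product of the three covolumes, where the norm of a class is the least norm of a closed form representing it.

(i) A class $(y_i)\in\mathbf R^n/\mathbf R$ is represented by the differentials of functions that jump by $y_i$ across $r=L$. Apply (4.2), and its case of equality, to both halves. The squared norm is asymptotic to $(2\varrho)^{-1}\min_t\sum a_i(y_i-t)^2$. So the squared covolume is asymptotic to $(2\varrho)^{1-n}a^{-1}\prod a_i$.

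(ii) Let $\alpha$ be a cuspidal harmonic 1-form on $M$. In the cusps, both $\alpha$ and $*\alpha$ are differentials of rapidly decreasing forms. So each is an $L^2$-limit of compactly supported closed forms in its own class. Approximating $\alpha$ gives representatives of $[\alpha]$, supported in one half, with norm tending to $\|\alpha\|$. Pairing with approximations of $*\alpha$ shows that every representative has norm at least $\|\alpha\|-o(1)$ on that half. So the squared covolume tends to $\mathrm{covol}(\Lambda_!)^4$.

(iii) A closed form with $W$-component $\eta$ has squared norm at least $2L|\eta|^2$, and $\omega_\eta$ has squared norm $(2L+O(1))|\eta|^2$. So the squared covolume is asymptotic to $(2L)^{\dim V}\mathrm{covol}(\Lambda_\partial)^2$.

Substitute these in (Q1) and divide by $\lambda_L\sim a/(\varrho\,\mathrm{vol}(M))$. ∎

### 5.2. The spectral side: proof of Theorem 5.1

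Let $X_\pm$ be the doubles of $M_\pm$. For any quantity $Q$, write $[Q]$ for its value on the $+$ side minus its value on the $-$ side.

The last three factors in Lemma 5.2 depend only on $L$ and the cusps, as does $n-\dim V$. So it suffices to prove that
$$[\log\tau^\flat(X)]\to0,\qquad[b_0(M)]=0,\qquad[b_1(X)-b_0(X)]=0.$$

Let $\theta_0(t)=[\sum e^{-t\lambda}]$, summed over the eigenvalues on functions other than the lowest $2b_0(M)$. Let $\theta_1(t)=[\sum_ke^{-t\mu_k^2}]$. Put $t_0=L^{9/5}$.

*Large times.* We claim that for $j=0,1$,
$$\theta_j(t_0)\to0,\qquad\int_{t_0}^\infty|\theta_j(t)|\,\frac{dt}t\to0.\tag{5.1}$$
By Lemma 4.1, the eigenvalues exceeding $cL^{-8/5}$ contribute at most $CL\exp(-ctL^{-8/5})$ for $t\ge t_0$. This is negligible in both limits. By Lemmas 4.2 and 4.3, it covers all of $\theta_0$ and all terms of $\theta_1$ with $k>L^{1/5}$. If $W=0$, it covers every term.

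For each remaining $k$ we have $s_k\ge cL^{4/5}$, so Lemma 4.3 gives $|[\log\mu_k]|\le CL^{-3/10}$. Both the supremum of $|[e^{-t\mu_k^2}]|$ and its integral against $dt/t$ are at most $2|[\log\mu_k]|$. These terms therefore total $O(L^{1/5-3/10})$, which proves (5.1).

*Small times.* Suppose that $\hat f$ is supported in $[-L/4,L/4]$. By (Q3), $k_f$ is the same on $X_+$ and $X_-$ for $L/2\le r\le3L/2$. On the two remaining pieces it agrees with $k_f$ on $M_\pm$. Also $k_f$ is the same on $M_+$ and $M_-$ for $r\ge L/2$, so (3.1) holds with $T=L/2$. Hence
$$[\mathrm{Tr}\,f(\sqrt{\Delta_j})]=0.$$

Write $e^{-t\mu^2}=(4\pi t)^{-1/2}\int e^{-u^2/4t}\cos(u\mu)\,du$. Insert a cutoff $\chi(u/L)$, where $\chi$ is even, equals $1$ near $0$, and is supported in $[-\frac14,\frac14]$. The part with the cutoff contributes nothing to the difference of traces. For $t\le L^2$, four integrations by parts bound the remainder by $C(1+\mu)^{-4}e^{-cL^2/t}$.

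Lemma 4.1 gives at most $CL(1+x)^3$ eigenvalues below $x^2$. Summing the remainders, we find $[\mathrm{Tr}\,e^{-t\Delta_j}]=O(Le^{-cL^2/t})$ for $j=0,1$. Since $\lambda_L=O(e^{-2L})$, and the exact 1-forms have the same spectrum as the non-constant functions, this says
$$\theta_0(t)+2[b_0(M)]=O\big(Le^{-cL^2/t}+te^{-2L}\big),$$
$$\theta_1(t)+[b_1(X)-b_0(X)]=O\big(Le^{-cL^2/t}\big).$$

Put $t=t_0$ and use (5.1). The two integers in brackets do not depend on $L$, so they vanish. It follows that $\int_0^{t_0}|\theta_j|\,dt/t\to0$. In particular the differences of zeta functions need no regularization at $t=0$, and
$$[\log\tau^\flat(X)]=-\int_0^\infty\big(\theta_0(t)-\tfrac12\theta_1(t)\big)\frac{dt}t\longrightarrow0.\qquad∎$$

## 6. Spaces of newforms

In this section the level away from $\Sigma$ is $\Gamma_0(\mathfrak n)$, and $\ell>3$. We exchange volumes for congruence homology and then prove Theorem A.

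### 6.1. Volume and congruence homology

Let $K_v^1$ be the group of norm one units in the local order at $v$, and $C_v$ its largest abelian pro-$\ell$ quotient.

At Eichler level $v^m$, the group $C_v$ is the $\ell$-part of $(\mathcal O_v/v^m)^\times$. Indeed, the upper and lower unipotent subgroups generate the kernel of $K_v^1\to(\mathcal O_v/v^m)^\times$. They die in $C_v$: for $v\nmid\ell$ they have pro-order prime to $\ell$, and for $v\mid\ell$ they consist of commutators with $\mathrm{diag}(2,\frac12)$.

For a division algebra, $C_v$ is the $\ell$-part of the norm one subgroup of $\mathbf F_{q_v^2}^\times$. This is clear for $v\nmid\ell$. For $v\mid\ell$, the kernel of reduction is the commutator subgroup of $K_v^1$ [Ri].

In both cases $K_v$ acts trivially on $C_v$, and the image of $K_v^1$ has a 2-group as quotient. By strong approximation, each component therefore has congruence homology $\prod_vC_v$.

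The components of $Y(R)$ have equal volume. Their number $b$ is the order of the narrow class group modulo squares, so it is independent of $R$ and $D$. Put $\vartheta_v=(q_v-1)/(q_v+1)$. By (Q2), up to rational $\ell$-adic units,
$$\frac{\mathrm{vol}(Y(R))}{|H_{1,\rm cong}(Y(R))|}=\Big(c'\prod_{v\in S}\vartheta_v\prod_{v\in R\setminus S}\vartheta_v^{-1}\Big)^b,$$
with $c'$ independent of $R$ and $D$.

Let $d=|\Sigma\setminus S|$. Then $\sum_Re_R=(-1)^d$, and $\sum_{R\ni v}e_R=(-1)^{d-1}$ for $v\in\Sigma\setminus S$. So the new part of this ratio is $(c'\prod_{v\in\Sigma}\vartheta_v)^{(-1)^db}$, for both $D$ and $D'$. We obtain the form of the identity given in [CV, Theorem 7.5.3].

**Corollary 6.1.** *At primes $\ell>3$ that are not orbifold primes, Theorem JL remains true with $\mathrm{vol}$ replaced by $|H_{1,\rm cong}|$.*

### 6.2. Ihara's lemma

Now let $F$ be imaginary quadratic, so that orbifold primes are at most $3$. A class in $H^1(Y_0(\mathfrak m),\mathbf Q_\ell/\mathbf Z_\ell)$ is *congruence* if on each component it is a character of $\prod C_v$.

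**Lemma 6.2.** *Let $\mathfrak p\nmid\mathfrak m$, and let $d_1,d_2$ be the two degeneracy pullbacks from level $\mathfrak m$ to level $\mathfrak{mp}$. If $d_1\alpha+d_2\beta$ is congruence, then so are $\alpha$ and $\beta$. Dually, $H_1^E(Y_0(\mathfrak{mp}))\to H_1^E(Y_0(\mathfrak m))^2$ is surjective.*

*Proof.* First suppose that $d_1\alpha+d_2\beta=0$. Both degeneracy maps are bijective on components. Let $\Gamma_0$ be the group of a component at level $\mathfrak{mp}$, and $\Gamma_1,\Gamma_2$ the groups of its two images. By strong approximation and the action on the tree [Se2, II.1.4], the amalgam $\Gamma_1*_{\Gamma_0}\Gamma_2$ is a $\mathfrak p$-arithmetic subgroup of $\mathrm{PGL}_2(F)$.

The characters $\alpha$ and $-\beta$ glue to a character of the amalgam, with finite image. By (Q5) it vanishes on a congruence subgroup of $\mathrm{SL}_2(\mathcal O_F[1/\mathfrak p])$. So $\alpha$ and $\beta$ agree with characters of $\prod C_v$ on the norm one parts of $\Gamma_1$ and $\Gamma_2$. These are normal of 2-power index, so $\alpha$ and $\beta$ are congruence.

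In general, choose a principal prime $\mathfrak r\nmid\mathfrak{mp}$ with a generator congruent to $2$ modulo $\ell$. Then $\ell\nmid q_{\mathfrak r}-1$. The two degeneracy pullbacks $\delta_1,\delta_2$ at $\mathfrak r$ therefore induce the same isomorphism on congruence classes. They commute with $d_1$ and $d_2$, so
$$d_1(\delta_1-\delta_2)\alpha+d_2(\delta_1-\delta_2)\beta=0.$$
By the first case, $(\delta_1-\delta_2)\alpha$ is congruence, hence equal to $\delta_1\alpha_0$ with $\alpha_0$ congruence. Apply the first case at $\mathfrak r$ to $\delta_1(\alpha-\alpha_0)-\delta_2\alpha=0$. It shows that $\alpha$ is congruence, and the same argument applies to $\beta$. ∎

### 6.3. Proof of Theorem A

Take $S=\emptyset$ and $S'=\Sigma=\{\mathfrak p,\mathfrak q\}$. By transfer, $b_1$ vanishes at all levels dividing $\mathfrak{npq}$. By Theorem 5.1 it also vanishes for $Y_0'(\mathfrak n)$. So all regulators equal $1$. Writing $E(\mathfrak m)=H_1^E(Y_0(\mathfrak m),\mathbf Z_\ell)$, Corollary 6.1 gives
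$$|H_1^E(Y_0'(\mathfrak n),\mathbf Z_\ell)|=\frac{|E(\mathfrak{npq})|\,|E(\mathfrak n)|^4}{|E(\mathfrak{np})|^2\,|E(\mathfrak{nq})|^2}.$$
The degeneracy maps, with alternating signs, form a complex
$$E(\mathfrak{npq})\longrightarrow E(\mathfrak{np})^2\oplus E(\mathfrak{nq})^2\longrightarrow E(\mathfrak n)^4.$$
Its last map is surjective by Lemma 6.2. So the kernel of the first map has order $|H_1^E(Y_0'(\mathfrak n),\mathbf Z_\ell)|$ times the order of the middle homology.

Finally $W=0$, because $V=0$. The cusps thus have no first homology over $\mathbf Z_\ell$, and the linking forms are perfect. They make $H_1^{E*}$ dual to $H_1^E$, and transfer dual to push-forward. The kernel above is therefore dual to $H_1^{E*}(Y_0(\mathfrak{npq}),\mathbf Z_\ell)^{\rm new}$. ∎

## 7. The orbifold factor

By definition $\kappa^2$ is rational and supported at orbifold primes. The factor $\kappa$ itself need not be rational: it is $\sqrt2$ for the quotient of $S^3$ by $(\mathbf Z/2)^2\subset\mathrm{SO}(3)$. The following lemma completes the proof of Theorem JL.

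**Lemma 7.1.** *For the orbifolds of §3.1, $\kappa(M_+)/\kappa(M_-)$ is rational.*

*Proof.* The singular set is a trivalent graph. Share each edge between its two ends. Apart from cusp terms, which cancel, $\kappa^4$ is then the product over the vertices of $|\Gamma|^2/n_1n_2n_3$, where $\Gamma$ is the vertex group and the $n_i$ are the orders of the three edges. This number is $n,8,24,120$ for $\Gamma=D_n,A_4,S_4,A_5$.

For a prime power $d=p^k$, let $m_d$ count the $\Gamma$-classes of rotation axes that have order divisible by $d$ and are reversed by an element of $\Gamma$. In each of the four cases, the number above equals $4^{m_2}\prod_{d}p^{m_d}$ modulo fourth powers. So it suffices to show that the signed sum of $m_d$ over all vertices is the same modulo $4$ for $D$ and $D'$.

Consider pairs consisting of a point of $\mathscr X$ and an oriented axis through it of order divisible by $d$. Modulo $G(F)$ they form a 1-manifold, and our sum counts the fixed points of orientation reversal on it. This 1-manifold is the union of the spaces $\mathbf T\backslash\mathscr X^\gamma$. Here $\mathbf T=E^\times/F^\times$ runs over the tori, up to conjugacy, that contain a rotation $\gamma$ through $2\pi/d$, and $\mathscr X^\gamma$ is the fixed set of $\gamma$.

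Suppose that $E=F\times F$. A diagonal element preserving a cell of the tree also preserves the sheets. So exchanging sheets gives a free, sign-preserving action of $(\mathbf Z/2)^\Sigma$ that commutes with reversal. Since $|\Sigma|\ge2$, the contribution is divisible by $4$.

Suppose that $E$ is a field. Then $\mathbf T\backslash\mathscr X^\gamma$ is a union of circles. Reversal has two fixed points on each circle that it preserves, and it pairs off the others. So the contribution is twice the signed number of circles, modulo $4$.

If $E$ splits at some $v\in\Sigma$, that number is zero, by $\iota_v$. Otherwise, fix a $\gamma$-fixed point of $G(\mathbf A_f^\Sigma)/K^\Sigma$ and a $\gamma$-stable choice of sheets. The cells fixed by $\gamma$ form a product of finite trees, whose quotient by the stabilizer in $\mathbf T$ has Euler characteristic $1$. The signed number of circles is thus the number of $\mathbf T$-orbits of such choices, which is the same for $D$ and $D'$. ∎
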